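\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}

\title{A short proof of Gaussian bounds for moments of sums of independent
symmetric random variables with logarithmically concave tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}

\def\Ex{{\mathbf E}}
\def\Pr{{\mathbf P}}
\def\er{{\mathbb R}}
\def\ve{\varepsilon}
\def\cale{\mathcal E}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Lata{\l}a's Gaussian bounds for moments of sums of
independent symmetric random variables with logarithmically concave tails.
It consists of one integration by parts inequality and one differentiation
along a path joining two sums.
\end{abstract}

Let $X_1,X_2,\ldots$ be independent symmetric random variables of variance one
whose tails are logarithmically concave, that is, each function
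$t\mapsto\ln\Pr(|X_i|\geq t)\in[-\infty,0]$ is concave on $[0,\infty)$. We call
such a sequence \emph{admissible}. The basic examples are random signs
$(\ve_i)$, standard Gaussian variables $(g_i)$ and symmetric exponential
variables $(\cale_i)$ of variance one. Up to universal constants, the moments
of $\sum_i a_iX_i$ were determined by Hitczenko \cite{H} for random signs and by
Gluskin and Kwapie\'n \cite{GK} in general. Lata{\l}a \cite[Theorem 2]{La}
obtained bounds with the exact Gaussian constant $\gamma_p=\|g_1\|_p$: for
$p\geq 3$ and $|a_1|\geq\ldots\geq|a_n|$, the norm $\|\sum_i a_iX_i\|_p$ lies
between the maximum and the sum of the two numbers
\[
\gamma_p\Big(\sum_{i\geq\lceil p/2\rceil}a_i^2\Big)^{1/2}
\quad\mbox{and}\quad
\Big\|\sum_{i<p}a_iX_i\Big\|_p.
\]

The proof in \cite{La} first reduces the problem to random signs and
exponential variables, using a theorem from \cite{5A} and a crossing argument
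for the tails. These two types of sums are compared for $2\leq p\leq 4$ by
means of characteristic functions, and for larger $p$ by a double induction.
The optimal Khintchine inequality \cite{Ha} and a Gaussian mixture
representation then bring in the constant $\gamma_p$. Lis \cite{Li} generalized
the step with characteristic functions, which extended the theorem to
$p\geq 2$, and gave a combinatorial proof of the comparison for even integers $p$.

In this note we prove Lata{\l}a's theorem (Theorem \ref{main} below) without
any of these steps. We show that if $S$ and $T$ are independent sums with
coefficients bounded by one and $\Ex S^2\geq\Ex T^2+p/2-1$, then
\[
t\mapsto\Ex\big|\sqrt{t}\,S+\sqrt{1-t}\,T\big|^p
\]
is nondecreasing. It remains to let one of the two sums be Gaussian. At the end
we also recover Theorem 1 and Corollary 3 of \cite{La}. Characteristic
functions appear only in the range $2<p<3$ of the former, which is not needed
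for Theorem \ref{main}.

The tools are classical. The path comes from Gaussian comparison
theorems of Slepian type \cite{Sl}, approximate integration by parts comes from
Stein's method \cite{St}, and the two are often used together, see e.g.\
\cite{CH}. Convexity of the second derivative of $|x|^p$, $p\geq 3$, was
exploited by Whittle \cite{W}; see also Eaton \cite{E}. For random signs,
integration by parts has recently been used to relate the moments of orders $p$
and $p-2$ in \cite{BMNO,GQ,TT}. The point of our argument is that the errors
produced by $S$ and by $T$ add up to a multiple of the main term.

We use logconcavity only through the inequality
\begin{equation}
\label{sub}
\Pr(|X|\geq u+v)\leq\Pr(|X|\geq u)\Pr(|X|\geq v)\quad\mbox{for }u,v\geq 0,
\end{equation}
which holds because a concave function on $[0,\infty)$ vanishing at $0$ is
subadditive. By (\ref{sub}) all moments of $X$ are finite, and this justifies
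every differentiation under the expectation below.

A centered Gaussian variable $X$ of variance $\sigma^2$ satisfies
$\Ex Xf'(X)=\sigma^2\Ex f''(X)$. We begin by bounding the error in this formula
for our class of variables.

\begin{lem}
\label{one}
Let $X$ be a symmetric r.v.\ with logarithmically concave tails and variance
$\sigma^2$. Let $f\in C^3(\er)$ be even, with $f''$ convex and $f'''$ of at most
polynomial growth. Then
\[
\big|\Ex Xf'(X)-\sigma^2\Ex f''(X)\big|\leq\frac{\sigma^2}{2}\Ex Xf'''(X).
\]
\end{lem}

\begin{proof}
The function $f'''$ is odd and nondecreasing, so $f''(x)$ and $xf'''(x)\geq 0$
are nondecreasing functions of $|x|$. The same is then true of
$h(x)=\int_0^1f''(ux)du$. Integrating the tangent line bound
$f''(ux)\geq f''(x)-(1-u)xf'''(x)$ we get $h(x)\geq f''(x)-\frac12xf'''(x)$.
Two nondecreasing functions of $|X|$ are nonnegatively correlated, hence
\[
\Ex Xf'(X)=\Ex X^2h(X)\geq\sigma^2\Ex h(X)
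\geq\sigma^2\Ex f''(X)-\frac{\sigma^2}{2}\Ex Xf'''(X).
\]

For the other direction put $\varphi(x)=xf'(x)$. Since
$\varphi''(x)=2f''(x)+xf'''(x)$, we have to show that
$2\Ex\varphi(X)\leq\sigma^2\Ex\varphi''(X)$. (For exponential variables this is
an identity, used in \cite[Lemma 3]{La}.) As $\varphi''$ is a continuous
nondecreasing function of $|x|$ and $\varphi(0)=\varphi'(0)=0$, there is a
nonnegative measure $\mu$ on $(0,\infty)$ such that
\begin{align*}
\varphi''(x)&=\varphi''(0)+\int{\mathbf 1}_{\{|x|\geq u\}}d\mu(u),
\\
2\varphi(x)&=\varphi''(0)x^2+\int(|x|-u)_+^2d\mu(u).
\end{align*}
So it suffices to observe that, by (\ref{sub}),
\[
\Ex(|X|-u)_+^2=\int_0^\infty 2v\Pr(|X|\geq u+v)dv\leq\sigma^2\Pr(|X|\geq u).
\qedhere
\]
\end{proof}

This estimate passes directly to sums. From now on $F(x)=|x|^p$.

\begin{lem}
\label{sums}
Let $S=\sum_{i=1}^na_iX_i$, where $(X_i)$ is admissible and $|a_i|\leq M$. Let
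$Z=S+W$, where $W$ is symmetric, independent of $(X_i)$ and has all moments
finite. Then for $p>3$,
\[
\big|\Ex SF'(Z)-\|a\|_2^2\,\Ex F''(Z)\big|\leq\frac{M^2}{2}\Ex SF'''(Z).
\]
\end{lem}

\begin{proof}
The variable $W_i=Z-a_iX_i$ is symmetric and independent of $X_i$. Since $F$ is
even and of class $C^3$ with $F''$ convex, Lemma \ref{one} applies to
$X=a_iX_i$ and $f(x)=\Ex F(x+W_i)$. It gives
\[
\big|\Ex a_iX_iF'(Z)-a_i^2\,\Ex F''(Z)\big|\leq\frac{a_i^2}{2}\Ex a_iX_iF'''(Z).
\]
The last expectation equals $\Ex Xf'''(X)\geq 0$, so we may replace the factor
$a_i^2/2$ by $M^2/2$ and sum over $i$.
\end{proof}

We can now compare any two sums whose variances are far enough apart.

\begin{thm}
\label{comp}
Let $S=\sum_{i=1}^na_iX_i$ and $T=\sum_{j=1}^mb_jY_j$, where $(X_i)$ and $(Y_j)$
are admissible and $|a_i|,|b_j|\leq M$. If $p\geq 3$ and
\begin{equation}
\label{gap}
\|a\|_2^2\geq\|b\|_2^2+\Big(\frac p2-1\Big)M^2,
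\end{equation}
then $\|S\|_p\geq\|T\|_p$.
\end{thm}

\begin{proof}
We may take the two sequences to be independent. Let $p>3$ and
$Z_t=\sqrt t\,S+\sqrt{1-t}\,T$. For $0<t<1$ we apply Lemma \ref{sums} to the sums
$\sqrt t\,S$ and $\sqrt{1-t}\,T$, whose coefficients are bounded by $\sqrt t\,M$
and $\sqrt{1-t}\,M$. Dividing by $t$ and $1-t$ respectively, we obtain
\begin{align*}
\frac{1}{\sqrt t}\Ex SF'(Z_t)
&\geq\|a\|_2^2\,\Ex F''(Z_t)-\frac{M^2}{2}\Ex\sqrt t\,SF'''(Z_t),
\\
\frac{1}{\sqrt{1-t}}\Ex TF'(Z_t)
&\leq\|b\|_2^2\,\Ex F''(Z_t)+\frac{M^2}{2}\Ex\sqrt{1-t}\,TF'''(Z_t).
\end{align*}
We subtract and use the identity $xF'''(x)=(p-2)F''(x)$ to get
\begin{align*}
2\frac{d}{dt}\Ex F(Z_t)
&\geq\big(\|a\|_2^2-\|b\|_2^2\big)\Ex F''(Z_t)-\frac{M^2}{2}\Ex Z_tF'''(Z_t)
\\
&=\Big(\|a\|_2^2-\|b\|_2^2-\frac{p-2}{2}M^2\Big)\Ex F''(Z_t)\geq 0.
\end{align*}
Thus $\Ex|S|^p=\Ex F(Z_1)\geq\Ex F(Z_0)=\Ex|T|^p$.

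If $p=3$ and $b\neq 0$, then for $0<\lambda<1$ the vectors $a$ and $\lambda b$
satisfy (\ref{gap}) with every exponent $q>3$ close enough to $3$. Hence
$\|S\|_q\geq\lambda\|T\|_q$, and we let $q\to 3$ and then $\lambda\to 1$.
\end{proof}

One way to create the gap (\ref{gap}) is to delete the largest coefficients.
Below we put $a_i=0$ for $i>n$. We also use the contraction principle:
$\|\sum_ia_iX_i\|_p$ is even and convex in each $a_i$, hence nondecreasing in
$|a_i|$.

\begin{cor}
\label{delete}
Let $(X_i)$ and $(Y_i)$ be admissible and $|a_1|\geq\ldots\geq|a_n|$. Then for
$p\geq 3$,
\[
\Big\|\sum_{i=1}^na_iX_i\Big\|_p\geq
\Big\|\sum_{i\geq\lceil p/2\rceil}a_iY_i\Big\|_p.
\]
\end{cor}

\begin{proof}
Let $k=\lceil p/2\rceil-1$ and $M=|a_{k+1}|$. Replacing $a_1,\ldots,a_k$ by $M$
does not increase the left-hand side. After this change all coefficients are
bounded by $M$ and the variances of the two sums differ by
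$kM^2\geq(p/2-1)M^2$, so Theorem \ref{comp} applies.
\end{proof}

Taking each of the two sequences in turn to be Gaussian gives the main result
of \cite{La}.

\begin{thm}[{\cite[Theorem 2]{La}}]
\label{main}
Let $(X_i)$ be admissible and $|a_1|\geq\ldots\geq|a_n|$. Then for $p\geq 3$,
\begin{align*}
\max\bigg\{\gamma_p\Big(\sum_{i\geq\lceil p/2\rceil}a_i^2\Big)^{1/2},
\Big\|\sum_{i<p}a_iX_i\Big\|_p\bigg\}
&\leq\Big\|\sum_{i=1}^na_iX_i\Big\|_p
\\
&\leq\gamma_p\Big(\sum_{i\geq\lceil p/2\rceil}a_i^2\Big)^{1/2}
+\Big\|\sum_{i<p}a_iX_i\Big\|_p.
\end{align*}
\end{thm}

\begin{proof}
The two lower bounds are Corollary \ref{delete} with $Y_i=g_i$ and the
contraction principle. Let $k=\lceil p/2\rceil-1$, so that $2k<p$. By the
contraction principle and Corollary \ref{delete}, applied to the coefficients
$(a_i)_{i>k}$ with Gaussian variables in the longer sum,
\[
\Big\|\sum_{i\geq p}a_iX_i\Big\|_p\leq\Big\|\sum_{i>2k}a_iX_i\Big\|_p
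\leq\Big\|\sum_{i>k}a_ig_i\Big\|_p=\gamma_p\Big(\sum_{i>k}a_i^2\Big)^{1/2}.
\]
The triangle inequality now yields the upper bound.
\end{proof}

{\bf Remark.} The first half of the proof of Lemma \ref{one} does not use
(\ref{sub}). So in Theorem \ref{comp} and Corollary \ref{delete} the $X_i$ may be
any independent symmetric variables with variance one and all moments finite,
while for the $Y_i$ logconcavity of tails may be weakened to (\ref{sub}).

\medskip

Corollary \ref{delete} also contains, for $p\geq 3$, the comparison of random
signs with exponential variables on which the original proof was based. For
completeness we derive that statement in its whole range. For $2<p<3$ the
function $F''$ is not convex, and there we keep the reduction to characteristic
functions from \cite{La}. A telescoping sum replaces the case analysis of
\cite{La,Li}.

\begin{thm}[{\cite[Theorem 1]{La}}]
\label{radexp}
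If $|a_1|\geq\ldots\geq|a_n|$ and $p\geq 2$, then
\[
\gamma_p\|a\|_2\geq\Big\|\sum_{i=1}^na_i\ve_i\Big\|_p
\geq\Big\|\sum_{i\geq\lceil p/2\rceil}a_i\cale_i\Big\|_p
\geq\gamma_p\Big(\sum_{i\geq\lceil p/2\rceil}a_i^2\Big)^{1/2}.
\]
\end{thm}

\begin{proof}
The outer inequalities are classical, and are quoted in \cite{La} as well. The
first is exactly Haagerup's theorem \cite{Ha}. For the last, write $\cale_i$ in
distribution as $\sqrt{\xi_i}\,g_i$, with independent exponential $\xi_i\geq 0$
of mean one. Then Jensen's inequality gives, for any vector $b$,
\[
\Ex\Big|\sum_ib_i\cale_i\Big|^p
=\gamma_p^p\,\Ex\Big(\sum_ib_i^2\xi_i\Big)^{p/2}\geq\gamma_p^p\|b\|_2^p.
\]

The middle inequality is an equality for $p=2$ and a case of Corollary
\ref{delete} for $p\geq 3$. Let $2<p<3$. For $t>0$ put $x_i=a_i^2t^2/2$ and
$P_j=\prod_{i\geq j}(1+x_i)^{-1}$. The number $r_j=\cos(a_jt)-1+x_j$ lies
between $0$ and $\min\{x_j,x_j^2\}$, so
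\[
|(1+x_j)\cos(a_jt)-1|=|r_j+x_jr_j-x_j^2|\leq x_j^2.
\]
Changing one factor at a time and using $x_jP_j=P_{j+1}-P_j$, we get
\[
P_1-\prod_{i=1}^n\cos(a_it)\leq\sum_{j=1}^nx_j^2P_j
\leq x_1\sum_{j=1}^n(P_{j+1}-P_j)=x_1(1-P_1),
\]
that is, $\prod_i\cos(a_it)+x_1\geq P_2$. By scaling,
\[
\int_0^\infty\Big(\cos(ty)-1+\frac{t^2y^2}{2}\Big)\frac{dt}{t^{p+1}}=c_p|y|^p
\]
with $0<c_p<\infty$. The integrand is nonnegative, so Fubini's theorem gives
\[
\Ex\Big|\sum_{i=1}^na_i\ve_i\Big|^p-\Ex\Big|\sum_{i=2}^na_i\cale_i\Big|^p
=\frac{1}{c_p}\int_0^\infty\Big(\prod_{i=1}^n\cos(a_it)+x_1-P_2\Big)
\frac{dt}{t^{p+1}}\geq 0.
\qedhere
\]
\end{proof}

Finally, Theorem \ref{comp} yields a slightly sharper form of
\cite[Corollary 3]{La}, where the error is bounded by $p\|a\|_\infty$.

\begin{cor}
Let $(X_i)$ be admissible and $S=\sum_{i=1}^na_iX_i$. Then for $p\geq 3$,
\[
\Big|\frac{\|S\|_p^2}{\gamma_p^2}-\|a\|_2^2\Big|
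\leq\Big(\frac p2-1\Big)\|a\|_\infty^2
\quad\mbox{and}\quad
\big|\|S\|_p-\gamma_p\|a\|_2\big|\leq\frac{p}{\sqrt2}\|a\|_\infty.
\]
\end{cor}

\begin{proof}
We may assume that $M=\|a\|_\infty>0$. Every centered Gaussian variable is
distributed as a finite sum $\sum_jb_jg_j$ with $|b_j|\leq M$. So Theorem
\ref{comp} compares $S$ with the Gaussian variables of variances
$\|a\|_2^2\pm(p/2-1)M^2$, which proves the first estimate (its lower half is
trivial if the smaller number is negative). The second follows from the first,
because $|\sqrt x-\sqrt y|\leq\sqrt{|x-y|}$ and $\gamma_p^2\leq p-1$. The latter
bound holds since
$\gamma_p^p=(p-1)\gamma_{p-2}^{p-2}\leq(p-1)\gamma_p^{p-2}$.
\end{proof}

\end{document}
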